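\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ID}{\gamma^{\text{\tiny{ID}}}}

\begin{document}

\title{A short proof of the Foucaud--Lehtil\"a bound for identifying codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices is an identifying code if its intersections with the closed neighbourhoods of the graph are nonempty and pairwise different. Foucaud and Lehtil\"a proved that a connected bipartite graph with $n\geq3$ vertices, $\ell$ leaves and no twins of degree at least~2 has an identifying code of size at most $(n+\ell)/2$. We give a self-contained proof in a few lines: one side of the bipartition already identifies every vertex except the leaves of the other side, and each of those leaves costs at most one more codeword. The argument extends to triangle-free graphs, with an error term that is tight for odd cycles of length at least~7. It also shortens considerably the proof of the same authors' bound $(5n+2\ell)/7$ for graphs of girth at least~5.
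\end{abstract}

\section{Introduction}

Identifying codes, introduced by Karpovsky, Chakrabarty and Levitin~\cite{KCL98}, model the task of recognizing a vertex from the detectors placed on it and next to it. A basic question is how many detectors may be needed in a given class of graphs. For trees, and for many other bipartite graphs, Foucaud and Lehtil\"a~\cite{FL22} gave a tight answer in terms of the order and the number of leaves. The purpose of this note is to simplify its proof.

\paragraph{Notations and definitions.} Graphs are finite and simple. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of a vertex $v$. A \emph{leaf} is a vertex of degree~1, and $\ell(G)$ counts the leaves of $G$. Distinct vertices $u,v$ are \emph{twins} if $N(u)=N(v)$ or $N[u]=N[v]$; in the second case they are \emph{closed twins}. The \emph{girth} is the minimum length of a cycle, and is infinite for forests.

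A \emph{code} is a set $C\subseteq V(G)$, whose elements are its \emph{codewords}. The \emph{$I$-set} of $v$ is $I(C;v)=N[v]\cap C$, or $I(v)$ for short. We say that $C$ \emph{identifies} a set $U\subseteq V(G)$ if the $I$-sets of the vertices of $U$ are nonempty and pairwise distinct. This property is preserved when codewords are added. An \emph{identifying code} is a code that identifies $V(G)$, and $\ID(G)$ is the minimum size of such a code. One exists exactly when $G$ has no closed twins, and $G$ is then called \emph{identifiable}. Closed twins lie in a triangle unless they form a component by themselves, so a connected triangle-free graph on at least three vertices is identifiable.

\medskip

The main result of~\cite{FL22} is the following. It improved the bounds for trees of Gimbel et al.~\cite{GGNUV01} and of Rahbani et al.~\cite{RRM19}, and it is attained, for instance, by stars and by even cycles of length at least~6.

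\begin{theorem}[{\cite[Theorem 6]{FL22}}]\label{thm:main}
If $G$ is a connected bipartite graph of order $n\geq3$ in which no two vertices of degree at least~$2$ are twins, then
$$\ID(G)\leq\frac{n+\ell(G)}{2}.$$
\end{theorem}

The proof in~\cite{FL22}, the only one we are aware of, roots the graph and takes every second distance layer together with all the leaves. This set need not be an identifying code, so certain codewords are shifted towards the root, with a special rule at the root itself. The resulting code is then checked separately on four types of vertices.

Foucaud and Lehtil\"a also extended to graphs with leaves the following theorem of Balbuena, Foucaud and Hansberg.

\begin{theorem}[{\cite[Theorem 13]{BFH15}}]\label{thm:BFH}
Every graph $G$ of order $n$, girth at least~$5$ and minimum degree at least~$2$ satisfies $\ID(G)\leq 5n/7$.
\end{theorem}

\paragraph{Our results.} In Section~\ref{sec:bip}, we prove Theorem~\ref{thm:main} from the definitions alone. As in~\cite{FL22}, we average over the two sides of the bipartition. The difference is that we do not describe the final code: we start from a bare side and complete it greedily. This removes the root, the layers, the shifting and the verification of the shifted code. We then extend the bound to triangle-free graphs (Proposition~\ref{prop:tf}).

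Section~\ref{sec:girth} is a second application, and is not needed for Theorem~\ref{thm:main}. There we deduce the bound $(5n+2\ell(G))/7$ of~\cite[Theorem 11]{FL22} from Theorem~\ref{thm:BFH} in three short cases. The original deduction from the same theorem takes several pages. Section~\ref{sec:conclu} contains some final comments.

\paragraph{Further related work.} Greedy completion (Lemma~\ref{lem:complete} below) is not new. It is the usual inductive argument for Bondy's theorem on induced subsets~\cite{B72}. Foucaud et al.~\cite[Proposition 3]{FGKNPV11} used it to show that $\ID(G)\leq\ID(G-S)+|S|$ when $G$ and $G-S$ are identifiable, and our proof of the lemma is theirs. Versions of it also appear in~\cite[Lemma 1]{CGJSY12} for test covers and in~\cite[Section 2.1]{CFHL24}. Our contribution is the observation that this step can replace the explicit construction in~\cite{FL22}.

For the related locating-dominating sets, the bound $n/2$ for twin-free bipartite graphs is in~\cite{GGM14}, and the separating power of a set and of its complement is studied in~\cite{BCFJM24}. Theorem~\ref{thm:main} is an ingredient in the recent study of trees of given maximum degree in~\cite{CFHL26}.

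\section{The upper bound for bipartite graphs}\label{sec:bip}

\subsection{A proof by greedy completion}

Each vertex that a code leaves unidentified costs at most one further codeword.

\begin{lemma}\label{lem:complete}
Let $G$ be an identifiable graph and let $C,R\subseteq V(G)$. If $C$ identifies $V(G)\setminus R$, then
$$\ID(G)\leq |C|+|R|.$$
\end{lemma}
\begin{proof}
It suffices to show that any $v\in R$ can be removed from $R$ at the cost of at most one new codeword. If $I(v)=\emptyset$, add $v$ to the code: its $I$-set becomes $\{v\}$, while every vertex outside $R$ has an old codeword in its $I$-set. Otherwise, at most one vertex $u\notin R$ has $I(u)=I(v)$. If there is one, add a vertex lying in exactly one of $N[u]$ and $N[v]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G$ is identifiable, being connected, triangle-free and of order at least~3. Let $A$ and $B$ be its two sides, and let $L_A$ and $L_B$ be the sets of leaves in $A$ and in $B$. Take $A$ as the code. Then
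$$I(a)=\{a\}\quad\text{for } a\in A,\qquad\qquad I(b)=N(b)\quad\text{for } b\in B\setminus L_B.$$
The latter sets have at least two elements, and they are pairwise distinct by the assumption on twins. So $A$ identifies $V(G)\setminus L_B$. By Lemma~\ref{lem:complete} and by symmetry,
$$\ID(G)\leq |A|+|L_B|\qquad\text{and}\qquad \ID(G)\leq |B|+|L_A|.$$
Adding the two inequalities gives $2\ID(G)\leq n+\ell(G)$.
\end{proof}

\subsection{Remarks and consequences}

Since Lemma~\ref{lem:complete} puts no condition on $R$, the hypotheses of Theorem~\ref{thm:main} can be relaxed by enlarging $R$. For example, let $G$ be any connected bipartite graph of order $n\geq3$, and let $d_A$ and $d_B$ be the numbers of distinct open neighbourhoods of the non-leaves in $A$ and in $B$. The code $A$ identifies $A$ together with $d_B$ vertices of $B$, and symmetrically, so $\ID(G)\leq n-\max\{d_A,d_B\}$.

We can also allow edges inside the two sides.

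\begin{proposition}\label{prop:tf}
Let $G$ be a connected triangle-free graph of order $n\geq3$ in which no two vertices of degree at least~$2$ are twins. If $G$ can be made bipartite by deleting $m$ edges, then
$$\ID(G)\leq\frac{n+\ell(G)+3m}{2}.$$
\end{proposition}
\begin{proof}
Partition $V(G)$ into sets $A$ and $B$ spanning $m_A$ and $m_B$ edges, where $m_A+m_B\leq m$, and define $L_A$ and $L_B$ as before. Let $R$ consist of $L_B$, one end of each edge inside $A$, and both ends of each edge inside $B$. Take $A$ as the code.

The vertices of $A\setminus R$ are pairwise non-adjacent codewords, so their $I$-sets are nonempty and distinct. The vertices $b\in B\setminus R$ have the distinct $I$-sets $N(b)$, each of size at least~2. If such a set $N(b)$ were equal to $I(a)$ for some $a\in A$, then $a$, $b$ and a second element of $N(b)$ would form a triangle. Hence $A$ identifies $V(G)\setminus R$, and Lemma~\ref{lem:complete} gives $\ID(G)\leq|A|+|L_B|+m_A+2m_B$. Adding the symmetric inequality proves the claim.
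\end{proof}

For odd $n\geq7$, we have $\ID(C_n)=(n+3)/2$~\cite{GMS06}, so these cycles attain the bound with $m=1$.

\section{Graphs of girth at least~5}\label{sec:girth}

We now apply Lemma~\ref{lem:complete} to the other bound of~\cite{FL22} that involves the number of leaves. The choices of codewords in Cases~2 and~3 below already occur within Case~5 of the original proof. The lemma makes the rest of that analysis unnecessary.

\begin{theorem}[{\cite[Theorem 11]{FL22}}]\label{thm:girth}
If $G$ is an identifiable graph of order $n$ and girth at least~$5$ with no isolated vertex, then
$$\ID(G)\leq\frac{5n+2\ell(G)}{7}.$$
\end{theorem}
\begin{proof}
The hypotheses say that $G$ has girth at least~5 and that all its components have at least three vertices. Let $q(H)$ be the number of vertices of degree at least~2 in a graph $H$. The claim then reads $\ID(G)\leq n-\frac27q(G)$. We use induction on $n$, the case $n=0$ being trivial. By Theorem~\ref{thm:BFH}, we may assume that $G$ has a leaf $x$. Let $y$ be its neighbour, so that $\deg(y)\geq2$.

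In each case below we choose a nonempty set $D\subseteq V(G)$, and obtain $G'$ from $G-D$ by discarding all components with at most two vertices. Let $n'$ be the order of $G'$, and let $C'$ be a minimum identifying code of $G'$. Since $q(G')=q(G-D)$, induction gives
\begin{equation}\label{eq:ind}
|C'|\leq n'-\tfrac27\,q(G-D).
\end{equation}
As $G'$ is an induced subgraph, every code $C\supseteq C'$ identifies $V(G')$ in $G$, and the $I$-set of every vertex of $G'$ meets $C'$.

\medskip
\noindent\textbf{Case 1: $\deg(y)\geq3$.} Take $D=\{x\}$, so that $q(G-D)=q(G)$. Lemma~\ref{lem:complete} gives $\ID(G)\leq|C'|+n-n'$, and the claim follows from~\eqref{eq:ind}.

\medskip
From now on $N(y)=\{x,z\}$. We shall choose $D$ with $q(G-D)\geq q(G)-3$ and find, for some $j$, a code $C$ of size $|C'|+j-1$ that identifies $V(G')$ together with $j$ further vertices. This suffices, because Lemma~\ref{lem:complete} and~\eqref{eq:ind} then give
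$$\ID(G)\leq(|C'|+j-1)+(n-n'-j)\leq n-\tfrac27\,(q(G)-3)-1<n-\tfrac27\,q(G).$$

\noindent\textbf{Case 2: besides $y$, the vertex $z$ has at most one neighbour of degree~2.} Take $D=\{x,y,z\}$. Only $y$, $z$ and that neighbour can cease to be counted by $q$.

If $z$ has a neighbour in $C'$, let $C=C'\cup\{y,z\}$. Then $I(x)=\{y\}$, $I(y)=\{y,z\}$ and $I(z)\supsetneq\{y,z\}$, and no other $I$-set contains $y$. Otherwise, let $C=C'\cup\{x,z\}$. The $I$-sets of $x,y,z$ are then $\{x\}$, $\{x,z\}$, $\{z\}$, and none of them meets $C'$. Either way, $C$ is as required with $j=3$.

\medskip
\noindent\textbf{Case 3: besides $y$, the vertex $z$ has at least two neighbours of degree~2.} Let $w$ be one of them, write $N(w)=\{z,w'\}$, and take $D=\{x,w\}$. Since $\deg(z)\geq3$, only $y$, $w$ and $w'$ can cease to be counted by $q$. Moreover, $y$ is a leaf of $G'$ adjacent to $z$, so $C'$ contains $y$ or $z$.

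Let $C=C'\cup\{y,z\}$. We have $I(x)=\{y\}$, and the only other $I$-sets containing $y$ are $I(y)$ and $I(z)$, which contain $z$. Hence $C$ identifies $V(G')\cup\{x\}$. If $C=C'$, we are done with $j=1$.

Otherwise $|C|=|C'|+1$, and we show that $w$ is identified too, which gives $j=2$. We have $z\in I(w)\subseteq\{z,w'\}$, so $I(w)$ is nonempty and differs from $I(x)$. Suppose that $I(v)=I(w)$ for some $v\in V(G')$. If this set is $\{z,w'\}$, then $z,w,w',v$ span a cycle of length~3 or~4, which is impossible. If it is $\{z\}$, then $v\neq y$ and $I(C';v)=\{z\}$. Thus $z\in C'$, and so $y\notin C'$ because $C\neq C'$. But then $I(C';y)=\{z\}=I(C';v)$, contradicting the fact that $C'$ identifies $V(G')$.
\end{proof}

\section{Concluding remarks}\label{sec:conclu}

In both applications, it was enough to find a code that identifies many more vertices than it has codewords, and to leave the remaining vertices to Lemma~\ref{lem:complete}. Nothing is lost by this point of view: for an identifiable graph $G$ of order $n$, the lemma shows that $n-\ID(G)$ equals the maximum of $|U|-|C|$ over all pairs $(C,U)$ in which $C$ identifies $U$.

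Our proof of Theorem~\ref{thm:main} uses no outside result. Our proof of Theorem~\ref{thm:girth}, like the original one, relies on Theorem~\ref{thm:BFH}, and we do not know whether greedy completion can shorten the proof of that theorem as well.

\end{document}
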